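\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Kum}{\operatorname{Kum}_{2n}}
\newcommand{\KN}{\operatorname{KN}}
\newcommand{\NL}{\operatorname{NL}}
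\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\ul}{\underline}

\title[The generalised Kummer locus via ordered configurations]{The logarithmic generalised Kummer locus\\ via ordered configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kennedy-Hunt's theorem that the generalised Kummer locus, in every dimension $2n\geq4$, has a proper logarithmic compactification with a universal family of logarithmic irreducible holomorphic symplectic (IHS) varieties.

We fix one proper model of a logarithmic abelian surface, and ask that the points of a configuration and all their differences lie in that model. Ordered configurations of this kind form a proper space because a logarithmic abelian variety has finite diagonal. The ordinary Hilbert--Chow morphism transfers properness and projectivity to the Kummer family, and the exponential map reduces its local geometry to that of the Hilbert scheme of the plane.
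\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix $n\geq 2$ and put $m=n+1$. For an abelian surface $A$, the subschemes of length $m$ with sum zero form Beauville's \emph{generalised Kummer variety} $\Kum(A)$, an IHS variety of dimension $2n$ \cite{Bea}. As $A$ ranges over principally polarised surfaces, these varieties, suitably polarised, sweep out a divisor $\cK_{2n}^\circ$ in a four-dimensional moduli stack. This is the \emph{generalised Kummer locus} (Section~\ref{sec:classical}). Kennedy-Hunt compactified it, along with its universal family, by performing Beauville's construction on the logarithmic abelian surfaces of Kajiwara, Kato, and Nakayama.

\begin{maintheorem}[{\cite[Theorem~A]{KH}}]\label{thm:A}
Let $n\geq2$. The locus $\cK^\circ_{2n}$ is a dense open substack of a stack $\cK_{2n}$, over which the logarithmic generalised Kummer construction extends the universal family to a family of logarithmic IHS varieties
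$$\pi_{2n}\colon\cU_{2n}\longrightarrow\cK_{2n}.$$
Source and target are proper logarithmic Deligne--Mumford (DM) stacks. In particular each has a logarithmic \'etale cover by a logarithmic scheme.
\end{maintheorem}

This paper gives a simpler proof of Theorem~\ref{thm:A}. We take the definitions from \cite{KH}, but use none of its results. The further theorems of \cite{KH}, which describe the tropicalisation and the components of the boundary fibres, are not treated here.

\subsection{The role of ordered configurations}
The main difficulty is to find a proper, logarithmically smooth DM stack modifying the functor $\Kum(A)$. We write one down. Let $A\to S$ be a principally polarised logarithmic abelian surface over a normal crossing pair, with semi-abelian part $G$. Call a proper model $C\subset A$ \emph{adapted} if $G\cap C$ is open in $C$. Let $K\subset\Kum(A)$ consist of the subschemes whose points $a_1,\dots,a_m$ satisfy
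$$a_i\in C\quad\text{and}\quad a_i-a_j\in C\qquad\text{for all }i,j;$$
Definition~\ref{def:model} makes this precise.

\begin{maintheorem}\label{thm:B}
If $C$ is adapted, then $K\to\Kum(A)$ is a logarithmic modification, and $K$ is a DM stack with logarithmic structure. The morphism $K\to S$ is proper and logarithmically smooth, with geometrically connected fibres. If $C$ is projective over $S$, then so is the coarse space of $K$.
\end{maintheorem}

The same conditions define a space $P$ of \emph{ordered} configurations with sum zero. It is symmetric by its definition. It is proper because recording the points and their differences gives a finite map to a power of $C$. Once the configuration is fixed modulo $G$, the spaces $P$ and $K$ lie in the power and the Hilbert scheme of an ordinary smooth family of surfaces. We obtain a diagram
\begin{equation}\label{eq:main}
P\xrightarrow{\ \text{finite surjective}\ }Y\xleftarrow{\ \text{projective}\ }K,
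\end{equation}
from which the global properties of $K$ follow.

\subsection{Outline}
The table compares the two proofs.
\begin{center}\small
\begin{tabular}{p{3.3cm}|p{5.9cm}|p{3.7cm}|c}
\textbf{Step}&\textbf{In \cite{KH}}&\textbf{Here}&\textbf{Section}\\\hline
Choice of model&Tropical Hilbert schemes and their subdivisions; moduli of tropical abelian varieties&One subdivision of a model of $A$&\ref{sec:logAV}\\[2pt]
Representability and properness&Transfer of the theory of logarithmic Quot spaces \cite{Quot}&Diagram \eqref{eq:main}&\ref{sec:proofB}\\[2pt]
Smoothness and symplectic form&Flatness criteria; logarithmic Hodge theory; extension from open sets&The exponential map&\ref{sec:fibres}, \ref{sec:form}\\[2pt]
Fundamental group&Relative rounding, extended to stacks&A collar&\ref{sec:pi1}\\[2pt]
Identifying $\cK_{2n}^\circ$&Shioda's Torelli theorem; automorphism groups from \cite{BNS}; tangent spaces&One lifting argument&\ref{sec:classical}
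\end{tabular}
\end{center}

\subsection{Related literature}
The closest work is \cite{KH}. Besides the statement and the construction of $\cK_{2n}$ as a finite quotient, we keep three of its ideas. These are to obtain projectivity from a Hilbert--Chow morphism, to study a boundary fibre inside a one-parameter smoothing, and to count two-forms by Schur's lemma as Beauville did.

Realising a degenerate Hilbert scheme as an ordinary one over a stack of expansions goes back to \cite{LW,MR,Quot}. Our stack $\cF$ plays the part of the stack of tropical supports of \cite{Quot}. Intersections of a model with its preimages under group operations occur in \cite[Section~2]{KKN6}. Type~II degenerations of generalised Kummer varieties were built in \cite{HHZ}. For degenerations of Hilbert schemes of K3 surfaces see \cite{GHHZ,ST}.

Three of our smaller arguments also have antecedents. Lemma~\ref{lem:H0} is a case of Raynaud's cohomological flatness theorem \cite{Ray}. The collar in Section~\ref{sec:pi1} is a version of Clemens's retraction \cite{Cle}. Lemma~\ref{lem:isom} adapts the description of automorphisms by Boissi\`ere, Nieper-Wi{\ss}kirchen, and Sarti \cite{BNS}, and the idea of lifting them to a cover, to isomorphisms between two varieties.

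\subsection*{Notation}
We work over $\CC$. Logarithmic schemes and their fibre products are fine and saturated, and sheaves are taken in the strict \'etale topology. An underline forgets the logarithmic structure. We write $\Delta_0$ for the standard logarithmic point, $\omega^k$ for logarithmic $k$-forms, and $\KN$ for the Kato--Nakayama space. The symmetric group on $m$ letters is $W$, and $\Std$ is its standard representation of dimension $n$.

\section{Preliminaries: logarithmic spaces and their models}

\subsection{Logarithmic IHS varieties}
A morphism of stacks on logarithmic schemes is a \emph{modification} if its base change to any logarithmic scheme is, \'etale locally, pulled back from a subdivision of a cone. Allowing also finite index changes of lattice gives the \emph{alterations}. These morphisms are proper, logarithmically \'etale monomorphisms, and are stable under composition and base change. Together with strict \'etale covers they generate the logarithmic \'etale covers.

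A \emph{logarithmic space} is a sheaf with a logarithmic \'etale cover by a logarithmic scheme. A \emph{logarithmic DM stack} is a stack with such a cover whose diagonal is representable by logarithmic spaces. As in \cite{KH}, properness is tested on an alteration.

\begin{lemma}\label{lem:formal}
Let a finite group $\Gamma$ act on a sheaf $\cX$. If some alteration $X$ of $\cX$ is a proper DM stack with logarithmic structure, then $[\cX/\Gamma]$ is a proper logarithmic DM stack.
\end{lemma}

\begin{proof}
The intersection $X'=\bigcap_\gamma\gamma X$ is an alteration of $X$. Hence $X''=[X'/\Gamma]$ is a proper DM stack and an alteration of $[\cX/\Gamma]$. An \'etale atlas of $X''$ provides the cover. Two $T$-points of $[\cX/\Gamma]$ factor through $X''$ after an alteration $T'\to T$. Their sheaf of isomorphisms therefore has the DM stack $T'\times_{X''\times X''}X''$ as an alteration, and so is a logarithmic space.
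\end{proof}

\begin{definition}[\cite{KH}]\label{def:IHS}
Consider a morphism which, after a strict \'etale cover of the target and alterations of source and target, becomes a proper and logarithmically smooth morphism of DM stacks with geometrically connected fibres. It is a \emph{family of logarithmic IHS varieties} if each fibre $\cX_0\to\Delta_0$ over a standard logarithmic point is connected and has the following properties.
\begin{enumerate}[leftmargin=*]
\item For sufficiently fine alterations $X_0\to\cX_0$ with locally free logarithmic structure, the map $\pi_1(\KN(X_0))\to\pi_1(\KN(\Delta_0))=\ZZ$ is injective.
\item The space $H^0(\cX_0,\omega^2_{\cX_0/\Delta_0})$, defined as a direct limit over alterations, is spanned by a nowhere degenerate form.
\item Some alteration of $\cX_0$ is a DM stack with projective coarse space.
\end{enumerate}
\end{definition}

\subsection{Logarithmic abelian surfaces}\label{sec:logAV}

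\begin{situation}\label{sit}
Let $S$ be a smooth connected variety, with logarithmic structure given by a normal crossing divisor with complement $S^\circ$. Let $A\to S$ be a principally polarised logarithmic abelian surface.
\end{situation}

We use the following parts of the theory of Kajiwara, Kato, and Nakayama.
\begin{enumerate}[leftmargin=*,label=(A\arabic*)]
\item\label{A1} By definition \cite[4.1]{KKN2}, $A$ is a sheaf of abelian groups whose diagonal is represented by finite morphisms, and there is an exact sequence
$$0\to G\to A\xrightarrow{\,a\mapsto\bar a\,}Q\to0,\qquad Q=\mathcal Hom(\mathbf Y,\mathbb G_m^{\log}/\mathbb G_m)^{(\mathbf Y)}/\mathbf Y.$$
Here $G$ is a semi-abelian scheme, strict over $S$, and $\mathbf Y$ is a constructible sheaf of lattices on $S$. Over $S^\circ$ we have $Q=0$, and $A$ is an abelian scheme. The stalks of $Q$ depend only on $\mathbf Y$ and the characteristic monoid. Thus for strict $T'\to T$, the restriction of $Q$ to the small \'etale site of $T'$ is the inverse image of its restriction to that of $T$.

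\item\label{A2} Over a chart of $S$ with cone $\sigma$, each $s\in\sigma$ gives a positive semi-definite form $\langle\,,\rangle_s$ on $\mathbf Y$. The tropical points of $Q$ are the pairs $(s,l)\in\sigma\times\Hom(\mathbf Y,\RR)$ with $l$ zero on the radical of this form, modulo the translations $l\mapsto l+\langle y,-\rangle_s$. A complete $\mathbf Y$-periodic fan on the set of such pairs defines a $G$-stable modification $C\subset A$ which is an algebraic space with logarithmic structure, proper and logarithmically smooth over $S$ \cite{KKN4}. We call any modification with these properties a \emph{model}.

One such fan consists of the faces of the translates of the Voronoi cone
$$\{(s,l):2l(y)\leq\langle y,y\rangle_s\text{ for all }y\in\mathbf Y\}$$
(see \cite{Nam} and compare \cite[5.2]{KKN1}). It involves no choices, so it defines a model over the whole of $S$. \'Etale locally on $S$ there is a projective model \cite[Theorem~1.11]{KKN5}.

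\item\label{A3} Let $\cA$ be the moduli sheaf of principally polarised logarithmic abelian surfaces with symplectic level $m$ structure, where $m\geq3$. Its interior $\cA^\circ$ is the classical fine moduli space, a smooth connected threefold. A smooth projective toroidal compactification of $\cA^\circ$ is a modification of $\cA$ \cite[Theorems~1.6--1.8]{KKN7}.
\end{enumerate}

\begin{proposition}\label{prop:adapted}
In Situation~\ref{sit} there is an adapted model, that is, a model $C$ for which $G\cap C\to C$ is a strict open immersion. \'Etale locally on $S$ there is a projective adapted model.
\end{proposition}

The proof rests on a standard fact about subdivisions.

\begin{lemma}\label{lem:subdivide}
Let $X$ be a DM stack of finite type which is logarithmically smooth over $\CC$. Any finitely many rational subcones of cones in its cone complex become unions of cones after a projective subdivision.
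\end{lemma}

\begin{proof}
Barycentric subdivision is projective. After two such subdivisions the complex is simplicial, without self-gluing, and each cone is determined by its rays. It then embeds rationally as a union of faces of an orthant. Choose rational linear forms $h_i$ whose signs cut out the pieces of the given cones. The convex function $\sum|h_i|$ defines the required subdivision.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adapted}]
Take a model $C'$ from \ref{A2}. On a cone of $C'$, the condition $\bar a=0$ is the union over $y\in\mathbf Y$ of the linear conditions $l=\langle y,-\rangle_s$. Finitely many $y$ suffice, since $G\cap C'$ is a modification of $G$ and hence quasi-compact. Lemma~\ref{lem:subdivide} gives a projective modification $C\to C'$ on which this locus is a subcomplex. A subcomplex corresponds to an open subspace, so $G\cap C$ is open in $C$. As $G$ is strict and smooth over $S$ with connected fibres, it acts trivially on the cone complex of $C'$. It therefore preserves $C$.
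\end{proof}

\subsection{Conventional Hilbert schemes}
We also need three classical facts.
\begin{enumerate}[leftmargin=*,label=(H\arabic*)]
\item\label{H1} Let $E\to T$ be a smooth separated family of surfaces of finite type. Then $\Hilb^m(E/T)$ and $E^m/W$ are algebraic spaces whose formation commutes with base change. The Hilbert--Chow morphism between them is projective, and the determinant of the tautological bundle is relatively ample. See \cite{Fog}, and \cite{ES} for families which are not quasi-projective.
\item\label{H2} The scheme $(\CC^2)^{[m]}$ is smooth and irreducible \cite{Fog}, and $\sum dx_i\wedge dy_i$ extends from the locus of distinct points to a symplectic form \cite{Bea}. Translating by the barycentre gives a splitting $(\CC^2)^{[m]}=\CC^2\times\Kum(\CC^2)$, orthogonal for this form. So the same statements hold for $\Kum(\CC^2)$.
\item\label{H3} For a complex abelian surface $A$, the variety $\Kum(A)$ is IHS, and in particular connected and simply connected. For the Beauville--Bogomolov form $q$ there is an orthogonal decomposition of Hodge structures
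$$H^2(\Kum(A),\ZZ)=H^2(A,\ZZ)\oplus\ZZ\delta,\qquad q(\delta)=-2m,$$
natural in families, in which $2\delta$ is the Hilbert--Chow exceptional class \cite{Bea,Yos}.
\end{enumerate}

\section{Proper models from ordered configurations}
In this section we work in Situation~\ref{sit} and prove Theorem~\ref{thm:B}.

\subsection{The Kummer functor and its modification}

\begin{definition}\label{def:hilb}
For $T\to S$, let $A^{[m]}(T)$ be the set of subsheaves $Z\subset A_T$ represented by a logarithmic scheme which is strict, finite, and locally free of degree $m$ over $T$.
\end{definition}

The definition in \cite{KH} also asks that $Z$ lie in a saturated model. Section~\ref{sec:compare} shows that this makes no difference to Theorem~\ref{thm:A}.

On an \'etale neighbourhood of a geometric point $t$ of $T$, write $Z=\bigsqcup Z_j$, where $Z_j$ has degree $m_j$ and a single point over $t$. By \ref{A1}, after shrinking the neighbourhood, $Z_j\to Q$ factors through a section of $Q$ over $T$. Lift this section to $b_j\in A(T)$. Then $Z_j-b_j$ is an ordinary finite flat subscheme of $G_T$, and has a sum $\Sigma_G(Z_j-b_j)\in G(T)$. Set
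$$\trop(Z)=\sum_jm_j[\bar b_j],\qquad\Sigma(Z)=\sum_j\bigl(m_jb_j+\Sigma_G(Z_j-b_j)\bigr).$$
The first expression is an unordered $m$-tuple, a section of the quotient sheaf $Q^m/W$. Neither expression changes if we alter the lifts or refine the decomposition. They therefore define morphisms
$$\trop\colon A^{[m]}\to Q^m/W,\qquad\Sigma\colon A^{[m]}\to A.$$
The \emph{logarithmic generalised Kummer variety} is $\Kum(A)=\Sigma^{-1}(0)$. This construction makes sense over any base and commutes with base change.

\begin{definition}\label{def:model}
Fix an adapted model $C$, and let $B\cong A^n$ be the kernel of the sum $A^m\to A$. Put
$$P=\{a\in B:a_i\in C\text{ and }a_i-a_j\in C\text{ for all }1\leq i,j\leq m\},$$
where $i=j$ is allowed. Let $\cF\subset Q^m/W$ be the image sheaf of $P$, and let
$$K=\Kum(A)\cap\trop^{-1}(\cF).$$
\end{definition}

The conditions defining $P$ are symmetric and depend only on $\bar a$. So $P$ is the full preimage of $\cF$ in $B$.

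\begin{lemma}\label{lem:graph}
Let $f_1,\dots,f_r\colon A_T^k\to A_T$ be morphisms over $T$. The sheaf
$$\{a\in C_T^k:f_1(a),\dots,f_r(a)\in C_T\}$$
is a modification of $A_T^k$ and is finite over $C_T^{k+r}$. In particular $P$ is a modification of $B$, is proper over $S$, and is projective over $S$ whenever $C$ is.
\end{lemma}

\begin{proof}
The sheaf is an intersection of pullbacks of the modification $C\to A$. It is also the base change of the diagonal of $A_T^r$, which is finite by \ref{A1}, along the map $C_T^k\times C_T^r\to A_T^r\times A_T^r$ sending $(a,c)$ to $(f(a),c)$. For the last sentence, recall that a fine and saturated product is finite over the product of the underlying spaces.
\end{proof}

\subsection{Fixing the configuration modulo $G$}\label{sec:fibres}
Given $T\to\cF$, write $P_T=P\times_\cF T$ and $K_T=K\times_\cF T$. Working \'etale locally, we assume that $T\to\cF$ lifts to $a\in P(T)$. Define subsheaves
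$$E=\bigcup_i\,(a_i+G_T)\subset A_T,\qquad U=\bigcup_{w\in W}\prod_i\,(a_{w(i)}+G_T)\subset E^m.$$
They do not depend on the lift. Summation gives a $W$-invariant map $U\to G_T$.

\begin{proposition}\label{prop:fibres}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The sheaf $E$ is a strict, smooth, separated family of surfaces of finite type over $T$. Each $a_i+G_T$ is open in $E$, and so $U$ is open in $E^m$.
\item The fibres over the zero section of
$$U\to G_T\qquad\text{and}\qquad\Hilb^m(E/T)\times_{E^m/W}U/W\to G_T$$
are $P_T$ and $K_T$ respectively. All logarithmic structures here are pulled back from $T$.
\item The morphism $P_T\to T$ is smooth and surjective. The locus where two of the $m$ points coincide has codimension at least two in each fibre.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider
\begin{equation}\label{eq:Ca}
C_a=\bigcap_j\,(a_j+C_T)\subset A_T.
\end{equation}
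Translating by $-a_1$ and applying Lemma~\ref{lem:graph}, we see that $C_a$ is proper over $T$. It contains $a_i+G_T$, because $a_i-a_j\in C$ for all $j$ and $C$ is $G$-stable. Moreover $a_i+G_T$ is the preimage of $G\cap C$ under the map $C_a\to C$, $x\mapsto x-a_i$. As $C$ is adapted, $a_i+G_T$ is open in $C_a$. Thus $E$ is an open subspace of $C_a$ covered by $m$ copies of $G_T$, which proves (1).

A point of $P_T$ is a tuple $x$ with sum zero such that $\bar x$ is locally a permutation of $\bar a$. This is the first half of (2). For the second, take $T'\to T$ and $Z\in A^{[m]}(T')$. If $\trop(Z)=\sum[\bar a_i]$, then $Z$ lies in $E_{T'}$. The inclusion is a strict finite monomorphism, hence a closed immersion. For a finite flat closed subscheme $Z\subset E_{T'}$ of degree $m$, the equality $\trop(Z)=\sum[\bar a_i]$ can be tested on stalks. There it says exactly that the cycle of $Z$ lies in $U/W$. Finally, the sum of that cycle is $\Sigma(Z)$.

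Let $G_B$ be the kernel of the sum $G^m\to G$. By (2), $P_T$ is covered by the open cosets $wa+G_B$. On each of them the locus $x_i=x_j$ is fibrewise either empty or a fibre of the surjection $G_B\to G$, $g\mapsto g_i-g_j$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:linear}
Suppose that $T$ is of finite type, and choose a basis $dx,dy$ of invariant one-forms on $G_T$. Every point of $K_T$ has an analytic neighbourhood which is isomorphic over $T$ to an open subset of $\Kum(\CC^2)\times T$. The isomorphism preserves the locus of distinct points, and the relative form $\sum dx_i\wedge dy_i$ on that locus.
\end{lemma}

\begin{proof}
The basis gives an exponential map $\exp\colon\CC^2\times T\to G_T$. Let the point lie over $t\in T$ and have cycle $\sum m_j[p_j]$, with the $p_j\in E_t$ distinct. Choose local holomorphic sections $b_j$ of $E$ through the $p_j$. Near $t$, the sum $\sum m_jb_j$ is a section of $G_T$ vanishing at $t$. Write it as $\exp(v)$ with $v(t)=0$. After replacing $b_1$ by $b_1-\exp(v/m_1)$ we have $\sum m_jb_j=0$.

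Choose distinct $c_j\in\CC^2$ with $\sum m_jc_j=0$. The rule
$$b_j+\exp(z)\longmapsto c_j+z\qquad(z\in\CC^2\text{ small})$$
identifies a neighbourhood of the $p_j$ in $E$ with a neighbourhood of the $(c_j,t)$ in $\CC^2\times T$. It preserves $dx\wedge dy$ and the condition that a nearby cycle have sum zero. Now pass to relative Hilbert schemes and apply Proposition~\ref{prop:fibres}(2).
\end{proof}

\subsection{Smoothness, properness, and projectivity}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $Z\in\Kum(A)(T)$. The tuple $\trop(Z)$ has sum zero in $Q$, so it lifts locally to a section of $B$. For such a lift $T\times_{\Kum(A)}K=T\times_BP$. By Lemma~\ref{lem:graph}, $K\to\Kum(A)$ is a modification.

\textbf{Step I: algebraicity.} By Proposition~\ref{prop:fibres}, $P\to\cF$ is representable, strict, smooth, surjective, separated, and of finite type. Hence $\cF$ is represented by the quotient stack of the smooth groupoid $\ul{P\times_\cF P}\rightrightarrows\ul P$, with the logarithmic structure descended from $P$. The diagonal of $\ul\cF$ is separated and of finite type. The same proposition shows that $K\to\cF$ is strict and representable, so $K$ is an algebraic stack with logarithmic structure.

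In characteristic zero, quotients by $W$ commute with base change. So the spaces $P_T/W$ descend to a stack $Y$ which is strict, representable, separated, and of finite type over $\cF$. For the same reason $P_T/W$ is the zero fibre of $U/W\to G_T$. The quotient map and the Hilbert--Chow morphism of \ref{H1} now give diagram~\eqref{eq:main}.

\textbf{Step II: logarithmic smoothness.} Sections of $Q$ extend uniquely over strict nilpotent thickenings, by \ref{A1}. The condition of lying in a modification is unaffected by such thickenings. Hence $\cF\to S$ is logarithmically \'etale. The strict morphisms $P\to\cF$ and $K\to\cF$ are smooth, the first by Proposition~\ref{prop:fibres}(3) and the second by Lemma~\ref{lem:linear} and \ref{H2}. Thus $P$ and $K$ are logarithmically smooth over $S$, and
\begin{equation}\label{eq:forms}
\omega^1_{P/S}=\Omega^1_{P/\cF},\qquad\omega^1_{K/S}=\Omega^1_{K/\cF}.
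\end{equation}

\textbf{Step III: properness.} The space $\ul P\times_{\ul Y}\ul P$ is finite over $\ul P$. Since $\ul P$ is separated, it is also finite over $\ul P\times_{\ul S}\ul P$. So the diagonal of $\ul Y$, which is separated and of finite type, becomes finite after a finite surjective base change. It is therefore quasi-finite and universally closed, hence finite. In characteristic zero this makes $\ul Y$ a separated DM stack. It is proper over $\ul S$ because the proper space $\ul P$ surjects onto it. As $K\to Y$ is projective, $K$ is a DM stack proper over $S$.

\textbf{Step IV: connectedness.} Being logarithmically smooth over $\CC$, both $P$ and $K$ are normal, and their loci of trivial logarithmic structure are dense. These loci lie over $S^\circ$. There $P$ and $K$ are the abelian scheme $B$ and the conventional Kummer family, whose fibres are connected. By Zariski's connectedness theorem, all geometric fibres of $P\to S$ and $K\to S$ are connected.

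\textbf{Step V: projectivity.} If $C$ is projective over $S$, then so are $\ul P$ and $\ul P/W$. The invariant map $\ul P\to\ul P/W$ factors through $\ul Y$, and $\ul Y\to\ul P/W$ is quasi-finite. A power of the determinant of the tautological bundle descends to the coarse space $K^c$ of $K$. Each geometric fibre of $K^c\to\ul P/W$ receives a finite surjection from a disjoint union of fibres of $K\to Y$, on which this bundle is ample. So the bundle is ample relative to $\ul P/W$, and $K^c$ is projective over $S$.
\end{proof}

\subsection{Comparison with subschemes of saturated models}\label{sec:compare}
In \cite{KH}, a $T$-point of the Hilbert functor is given locally by a strict closed subscheme of length $m$, logarithmically flat over $T$, in an alteration of $A_T$ which is saturated over $T$. Such data are taken up to refinement. Logarithmic flatness amounts here to being flat and lying in the locus strict over $T$. The Kummer functor of \cite{KH} is thus the subsheaf $\Kum(A)^{\mathrm{sat}}\subset\Kum(A)$ of those $Z$ which locally lie in the strict locus of a saturated model.

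\begin{lemma}\label{lem:compare}
Some alteration of $K$ is contained in $\Kum(A)^{\mathrm{sat}}$. Hence the two functors have the same sufficiently fine alterations.
\end{lemma}

\begin{proof}
The space $C_a$ of \eqref{eq:Ca} depends only on the image of $a$ in $\cF$. These spaces therefore glue to a model of $A\times_SK$, proper and logarithmically smooth over $K$. The universal subscheme lies in its strict open subspace $E$. By toroidal weak semistable reduction \cite{AK,Mol}, a proper, surjective, logarithmically smooth morphism of toroidal spaces becomes saturated after base change along a canonical alteration of its target. Being canonical, these alterations glue over an \'etale atlas of $K$. The result $K'\to K$ lies in $\Kum(A)^{\mathrm{sat}}$. Finally $K'\to\Kum(A)^{\mathrm{sat}}$ is a base change of $K'\to\Kum(A)$, and so is an alteration.
\end{proof}

\section{Fibres over standard logarithmic points}

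\subsection{Reduction to a curve}

\begin{proposition}\label{prop:IHS}
Let $A_0$ be the surface given by a morphism $\Delta_0\to\cA$. Then $\Kum(A_0)$ is connected and has properties (1)--(3) of Definition~\ref{def:IHS}. The alterations in (3) can be taken arbitrarily fine.
\end{proposition}

The proof occupies this section. A standard logarithmic point lifts along any modification, so $\Delta_0$ maps to the toroidal compactification of \ref{A3}. Take \'etale coordinates $z_1,z_2,z_3$ centred at the image, with boundary $z_1\cdots z_r=0$. For $i\leq r$ the morphism sends $z_i$ to $c_it^{e_i}$, with $c_i\in\CC^\times$ and $e_i>0$. These formulae, with $z_i=0$ for $i>r$, define a map from an \'etale neighbourhood $\Delta$ of the origin in the $t$-line. Give $\Delta$ the logarithmic structure of the point $0$. Then $A_0$ is the central fibre of a surface $A\to\Delta$ as in Situation~\ref{sit}.

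After passing to a smaller \'etale neighbourhood, choose a projective adapted model and a basis $dx,dy$ of invariant forms on $G$. Form $P$, $\cF$, and $K$, and denote central fibres by a subscript $0$. The logarithmic structure of $K$ is trivial away from $K_0$. Alterations of $K$ and of $K_0$ are therefore given by the same subdivisions and lattices.

\begin{proof}[Proof of connectedness and of (3)]
By Theorem~\ref{thm:B}, $K_0$ is a connected modification of $\Kum(A_0)$ with projective coarse space. Every subdivision has a projective refinement by Lemma~\ref{lem:subdivide}, and changes of lattice do not affect coarse spaces. This gives arbitrarily fine alterations with projective coarse space.
\end{proof}

\subsection{The symplectic form}\label{sec:form}
The fibre $P_0$ need not be reduced, so we begin with its global functions.

\begin{lemma}\label{lem:H0}
We have $H^0(P_0,\cO)=\CC$.
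\end{lemma}

\begin{proof}
Let $e$ be divisible by the multiplicities of all components of $P_0$, and let $P'$ be the normalisation of the base change of $\ul P$ along $t=u^e$. The fibre $u=0$ is a generically reduced Cartier divisor on a normal variety, so it is reduced. It is connected by Zariski's theorem. Filtering by powers of $u$ gives $H^0(P',\cO/u^e)=\CC[u]/u^e$. Since $\ul P$ is normal, $\ul P=P'/\mu_e$. Taking $\mu_e$-invariants proves the lemma.
\end{proof}

\begin{proof}[Proof of (2)]
The Lie algebra of $G_B$ is the trivial bundle with fibre $V=\CC^2\otimes\Std$. By Schur's lemma the invariant bilinear forms on $\Std$ are the multiples of one symmetric form. Hence $(\bigwedge^2V^\vee)^W$ is the line spanned by $\sum dx_i\wedge dy_i$. Each $P_T$ is a union of open $G_B$-cosets, so the action of $G_B$ and \eqref{eq:forms} give a $W$-equivariant isomorphism
$$\omega^2_{P/\Delta}\cong\cO_P\otimes{\textstyle\bigwedge^2}V^\vee.$$

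Let $P^*\subset P$ and $K^*\subset K$ be the open loci where the $m$ points of $E$ are distinct. Then $P^*\to K^*$ is a strict $W$-torsor, and $\sum dx_i\wedge dy_i$ descends to a form $\eta$ on $K^*$. Apply Lemma~\ref{lem:linear} and \ref{H2} over a smooth atlas of $\cF$. They show that $\eta$ has no poles as a rational section of $\Omega^2_{K/\cF}=\omega^2_{K/\Delta}$, and that its extension to $K$ is nowhere degenerate.

We next show that $\eta$ spans the two-forms on $K_0$. Both $K_0$ and $P_0$ are smooth over $\cF_0$. The complements of $K_0^*$ and $P_0^*$ have fibrewise codimension at least one and at least two, respectively. For a flat morphism, the depth at a point is at least the depth in its fibre. So sections of a vector bundle on $K_0$ are determined on $K_0^*$, and functions on $P_0^*$ extend uniquely to $P_0$. With Lemma~\ref{lem:H0} we obtain
$$H^0(K_0,\omega^2)\hookrightarrow H^0(K_0^*,\omega^2)=H^0(P_0^*,\omega^2)^W=\bigl(H^0(P_0,\cO)\otimes{\textstyle\bigwedge^2}V^\vee\bigr)^W=\CC\eta.$$

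Finally let $\alpha\colon X\to K$ be an alteration. Locally it is a smooth base change of a toric alteration, so $R\alpha_*\cO_X=\cO_K$. As $t$ is a nonzerodivisor on both stacks, $\alpha_*\cO_{X_0}=\cO_{K_0}$. Since $\alpha^*\omega^2_{K/\Delta}=\omega^2_{X/\Delta}$, the projection formula gives $H^0(X_0,\omega^2)=\CC\eta$.
\end{proof}

\subsection{The fundamental group}\label{sec:pi1}

\begin{proof}[Proof of (1)]
Let $X\to K$ be any alteration with locally free logarithmic structure; these exist by toric resolution. Restrict to a small disc about $0$. Then $\ul X$ is a smooth DM stack, and $X_0$ is supported on a normal crossing divisor. The real oriented blowup along this divisor is $M=\KN(X)$. It is an orbifold with corners, with boundary $\partial M=\KN(X_0)$ and interior $X\setminus X_0$.

As observed in \cite{KH}, $M$ has no stabilisers. We check this by averaging. Suppose an automorphism $g$ of a point $x\in\ul X$ fixes a point of $M$ above $x$, given by $h\colon M_x^{\mathrm{gp}}\to S^1$. Here $M_x$ is the logarithmic structure restricted to $x$. As $g$ has finite order, averaging provides a $g$-invariant local homomorphism $\nu\colon M_x\to\mathbb N$. It also provides a $g$-invariant homomorphism $\rho\colon M_x^{\mathrm{gp}}\to\RR_{>0}$ extending the absolute value on $\CC^\times$. Then $(\nu,\rho h)\colon M_x\to\mathbb N\oplus\CC^\times$ is a $\Delta_0$-point of $X$ with automorphism $g$. But $X$ is a subsheaf of $\Kum(A)$, so $g=1$.

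Thus $M$ is a topological manifold with boundary, and $\partial M$ has an open collar \cite{Bro}. By properness the collar contains $M_\epsilon=\{|t|<\epsilon\}$ for small $\epsilon$. Now $M_\epsilon\setminus\partial M$ is a bundle of conventional generalised Kummer varieties over a punctured disc. By \ref{H3}, the winding number of $t$ identifies its fundamental group with $\ZZ$.

Let $\gamma$ be a loop in $\partial M$ with winding number zero. Push it a short way along the collar into $M_\epsilon\setminus\partial M$. Its winding number is still zero, so it contracts there. Projecting the contraction along the collar contracts $\gamma$ in $\partial M$. This proves (1), and with it Proposition~\ref{prop:IHS}.
\end{proof}

\section{Compactifying the generalised Kummer locus}

\subsection{The quotient construction}
Let $\mathcal Y\to\cA$ be the universal surface and put
$$\Gamma=(\ZZ/m)^4\rtimes\operatorname{Sp}_4(\ZZ/m).$$
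The symplectic group acts on $\mathcal Y\to\cA$ by changing the level structure. The group $(\ZZ/m)^4$ acts trivially on $\cA$, and acts on $\mathcal Y$ by translation through the marked torsion sections. Such translations preserve the sum of $m$ points, so $\Gamma$ acts on $\Kum(\mathcal Y)$ and on its subsheaf $\Kum(\mathcal Y)^{\mathrm{sat}}$. Following \cite{KH}, set
$$\cU_{2n}=[\Kum(\mathcal Y)^{\mathrm{sat}}/\Gamma]\longrightarrow\cK_{2n}=[\cA/\Gamma].$$
The interior of $\cK_{2n}$ is $[\cA^\circ/\Gamma]$. Its complex points form the groupoid of principally polarised abelian surfaces, with morphisms the maps
\begin{equation}\label{eq:affine}
x\mapsto\phi(x)+b,\qquad\phi\colon(A,\theta)\xrightarrow{\sim}(A',\theta'),\quad b\in A'[m].
\end{equation}

\subsection{Identifying the interior}\label{sec:classical}
For a principally polarised abelian surface $(A,\theta)$, let $H\in H^2(\Kum(A),\ZZ)$ correspond to $\theta$ under \ref{H3}, so that $q(H)=2$. As in \cite{KH}, fix a large integer $N$ and polarise by
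$$L=NH-\delta.$$
It is enough that $L$ be ample for all $(A,\theta)$ and that $N^2>5m$.

Let $\cM$ be the moduli stack of polarised IHS varieties $(X,L)$ of generalised Kummer type and dimension $2n$, with $q(L)=2N^2-2m$. It is a separated DM stack by the Matsusaka--Mumford theorem \cite{MM}. By the local Torelli theorem \cite{Bea}, its local charts are open subsets of the four-dimensional period domain of $L^\perp$. Let $\NL(N)\subset\cM$ be the reduced locus where there is a class $\delta\in\operatorname{NS}(X)$ of divisibility $2m$ with
\begin{equation}\label{eq:NL}
q(\delta)=-2m,\qquad q(\delta,L)=2m,\qquad L+\delta=N\cdot(\text{a primitive class}).
\end{equation}
The \emph{generalised Kummer locus} $\cK_{2n}^\circ\subset\NL(N)$ consists of the pairs $(\Kum(A),NH-\delta)$.

\begin{proposition}\label{prop:interior}
The locus $\cK_{2n}^\circ$ is a connected component of $\NL(N)$ and a smooth divisor in $\cM$. The restriction of $\cU_{2n}$, polarised by $NH-\delta$, is classified by an isomorphism
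$$k\colon[\cA^\circ/\Gamma]\xrightarrow{\sim}\cK_{2n}^\circ.$$
\end{proposition}

Two lemmas precede the proof.

\begin{lemma}\label{lem:delta}
At each point of $\NL(N)$ the class $\delta$ is unique. The stack $\NL(N)$ is smooth of dimension three.
\end{lemma}

\begin{proof}
The form $-q$ is positive definite on $L^\perp\cap H^{1,1}(X,\RR)$. By \eqref{eq:NL}, the projection of $\delta$ to this space has squared length
\begin{equation}\label{eq:length}
2m+\frac{4m^2}{2N^2-2m}=\frac{2mN^2}{N^2-m}.
\end{equation}
If $\delta'$ is another such class, then $\delta-\delta'=Nv$ with $v\in\operatorname{NS}(X)\cap L^\perp$. The triangle inequality gives $-q(v)\leq8m/(N^2-m)<2$. The lattice is even, so $v=0$.

On a small analytic chart of $\cM$, the length \eqref{eq:length} bounds the Hodge norm of every class $\delta$ which occurs. Only finitely many classes therefore occur. By uniqueness, near a given point $\NL(N)$ is the locus where a single class $\delta$ has type $(1,1)$. This is an open subset of the period domain of the nondegenerate rank five lattice $\langle L,\delta\rangle^\perp$, which is smooth of dimension three.
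\end{proof}

\begin{lemma}\label{lem:isom}
Every polarised isomorphism $f\colon\Kum(A)\to\Kum(A')$ is induced by a unique map of the form \eqref{eq:affine}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:delta}, $f$ preserves $\delta$, and hence $H$. The class $H$ is pulled back from an ample class under the birational morphism $\Kum(A)\to B/W$, where again $B=\ker(A^m\to A)$. Taking section rings, $f$ descends to an isomorphism $B/W\to B'/W$.

Write $B/W=\widetilde B/\Pi$, where $\widetilde B$ is the universal cover of $B$ and $\Pi=H_1(B,\ZZ)\rtimes W$. The points of $\widetilde B$ with nontrivial stabiliser form a locally finite union of affine subspaces of complex codimension at least two. By the Chevalley--Shephard--Todd theorem, their image is exactly the singular locus of $B/W$. Their complement is simply connected, so it is the universal cover of the smooth locus. Hence $f$ lifts to these complements. By Hartogs's theorem the lift extends to a biholomorphism $\widetilde B\to\widetilde B'$, which conjugates $\Pi$ to $\Pi'$. The translations are precisely the elements of $\Pi$ with finitely many conjugates. The lift thus descends to an isomorphism $g\colon B\to B'$ normalising $W$.

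Transpositions are the elements of $W$ whose fixed locus has codimension two, so conjugation by $g$ preserves them. An automorphism of a symmetric group which preserves transpositions is inner. After composing with an element of $W$, we may assume that $g$ is equivariant. Then $g(0)$ is fixed by $W$, so $g(0)=(b,\dots,b)$ with $mb=0$. The map $g-g(0)$ is an equivariant isomorphism of abelian varieties. We have $H_1(B,\ZZ)=H_1(A,\ZZ)\otimes R$ with $R=\ker(\ZZ^m\to\ZZ)$, and $\operatorname{End}_W(R)=\ZZ$. Hence $g-g(0)$ acts on every coordinate by one isomorphism $\phi\colon A\to A'$. The pullback of $H$ along $x\mapsto(x,-x,0,\dots,0)$ is $2\theta$, so $\phi^*\theta'=\theta$. The map induced by $(\phi,b)$ agrees with $f$ on a dense open set, and so everywhere.

For uniqueness, suppose that $(\phi,b)$ induces the identity. It then acts on $B$ as an element of $W$, and it commutes with $W$. Since $m\geq3$ this element is trivial. Therefore $b=0$ and $\phi$ is the identity.
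\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
The classes $H$ and $\delta$ are $\Gamma$-invariant sections of the relative Picard scheme and satisfy \eqref{eq:NL}. So the family is classified by a morphism $k\colon[\cA^\circ/\Gamma]\to\NL(N)$, whose image is $\cK_{2n}^\circ$.

\textbf{Step I: $k$ is an open immersion.} By Lemma~\ref{lem:isom}, $k$ is fully faithful on complex points. Over an \'etale chart of $\NL(N)$ it is therefore an injective morphism of algebraic spaces. Both spaces are smooth of dimension three, by \ref{A3} and Lemma~\ref{lem:delta}. An injective holomorphic map between manifolds of equal dimension is an open embedding.

\textbf{Step II: the image is closed.} Take a family in $\cM$ over a smooth pointed curve $(D,0)$, whose restriction to $D\setminus0$ lies in the image of $k$. After a finite base change this restriction comes from a map $D\setminus0\to\cA^\circ$. The family is smooth at $0$, so by \ref{H3} the local monodromy on $\bigwedge^2H^1(A)$ is trivial. The monodromy on $H^1(A)$ is then $\pm1$, and the level structure forces it to be $1$. By the criterion for good reduction the map extends to $D\to\cA^\circ$. As $\cM$ is separated, the fibre at $0$ lies in the image of $k$.

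Since $\cA^\circ$ is connected, the proposition follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $S\to\cA$ be the toroidal compactification of \ref{A3}, and let $A\to S$ be the pullback of $\mathcal Y$. Proposition~\ref{prop:adapted} and Theorem~\ref{thm:B} give a modification $K$ of $\Kum(\mathcal Y)$ which is a DM stack, proper and logarithmically smooth over $S$ with geometrically connected fibres. These properties pass to the alteration $K'$ of Lemma~\ref{lem:compare}, which is an alteration of $\Kum(\mathcal Y)^{\mathrm{sat}}$.

Both $S$ and $K'$ are proper over $\CC$. By Lemma~\ref{lem:formal}, $\cK_{2n}$ and $\cU_{2n}$ are proper logarithmic DM stacks. After the strict \'etale cover $\cA\to\cK_{2n}$ and alterations, $\pi_{2n}$ becomes $K'\to S$. Every standard logarithmic point of $\cK_{2n}$ lifts to $\cA$. By Lemma~\ref{lem:compare}, the fibre of $\pi_{2n}$ there has the same sufficiently fine alterations as $\Kum(A_0)$. Proposition~\ref{prop:IHS} therefore shows that $\pi_{2n}$ is a family of logarithmic IHS varieties. Finally, Proposition~\ref{prop:interior} identifies the dense open substack $[\cA^\circ/\Gamma]$ with $\cK_{2n}^\circ$, and the restriction of $\pi_{2n}$ with its universal family.
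\end{proof}

\end{document}
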